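\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{\mathrm d}
\newcommand{\Tht}{\widetilde\Theta}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip\noindent}

\begin{document}
\title[The Bath--Saito criterion]{A short proof of the Bath--Saito criterion\\ for the twisted logarithmic comparison theorem}
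\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bath and Saito related the twisted logarithmic comparison theorem for a divisor $f=0$ to the annihilator of $f^{\al-1}$ and to the roots of the Bernstein--Sato polynomial. We prove their theorem by applying the snake lemma to one morphism of $\D_X[s]$-modules. The main point is that the kernel of this morphism is holonomic when the divisor is everywhere positively weighted homogeneous. No transversal slices, induction on strata, or nearby cycles are needed. The argument also recovers Walther's theorem on the annihilator of $f^s$ for these divisors in the tame case.
\end{abstract}
\maketitle

\head{Introduction}
Let $f$ be a holomorphic function on an $n$-dimensional complex manifold $X$, defining a nonempty reduced divisor $D$. A meromorphic form $\eta$ is {\it logarithmic} if $f\eta$ and $f\ddd\eta$ are holomorphic, or equivalently, if $f\eta$ and $\ddd f\wedge\eta$ are. A vector field $\theta$ is {\it logarithmic} if $\theta(f)\in(f)$. The corresponding coherent sheaves are denoted by $\Om_X^j(\log D)$ and $\Theta_X(-\log D)$, see \cite{SaK}. For $\al\in\C$ we have the {\it comparison morphism}
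$$\bigl(\Om_X^\bullet(\log D),\nabla^{(\al)}\bigr)\hookrightarrow\bigl(\Om_X^\bullet(*D),\nabla^{(\al)}\bigr),\qquad\nabla^{(\al)}:=\ddd+\al\,\tfrac{\ddd f}{f}\wedge.\leqno(1)$$
Tensoring each term with $\D_X$ gives a morphism of complexes of left $\D_X$-modules
$$\K_\al\to\K_\al(*D),\leqno(2)$$
placed in degrees $0,\dots,n$, see 1.2 below. One calls (1) a {\it $D$-quasi-isomorphism} if (2) is a quasi-isomorphism \cite{Sa1}. In \cite{BaSa} the complex $\K_\al$ is written ${}^l\DR_X^{-1}(\M^\bullet_{X,\log}(L),\nabla^{(\al)})$.

The divisor is {\it everywhere positively weighted homogeneous} if each $p\in D$ is the center of a coordinate system in which $D$ is defined by a polynomial of weighted degree 1 for some weights $w_i>0$. It is {\it tame} if the stalks of $\Om_X^j(\log D)$ have projective dimension at most $j$ for all $j$. For $\beta$ in $\C$ or $\C[s]$, put
$$\Tht_\beta:=\bigl\{\theta-\beta\,\theta(f)/f\ \big|\ \theta\in\Theta_X(-\log D)\bigr\}.$$
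The local Bernstein--Sato polynomial $b_{f,p}(s)$ is the minimal polynomial of $s$ on the stalk of $\D_X[s]f^s/\D_X[s]f^{s+1}$ at $p$. As in \cite{BaSa}, we shrink $X$ so that these polynomials have a least common multiple $b_f(s)$. Our aim is a short proof of the following theorem of Bath and Saito.

\msn{\bf Theorem 1} (\cite[Thm.\,2]{BaSa}). {\it For $\al\in\C$, consider the conditions
\skn{\rm(a)} $(1)$ is a $D$-quasi-isomorphism$;$
\skn{\rm(b)} $(1)$ is a quasi-isomorphism$;$
\skn{\rm(c)} $\Ann_{\D_X}(f^{\al-1})=\D_X\Tht_{\al-1};$
\skn{\rm(d)} $\Ann_{\D_X}(f^{\al-1})$ is generated by operators of order one$;$
\skn{\rm(e)} none of $\al-2,\al-3,\dots$ is a root of $b_f(s);$
\skn{\rm(f)} $\D_Xf^{\al-1}=\OO_X(*D)f^{\al-1}$.
\msn{\rm(i)} For any $D$, condition {\rm(a)} implies all the others, and {\rm(c)}$\,\Rightarrow\,${\rm(e)}$\,\Leftrightarrow\,${\rm(f)}. Moreover {\rm(c)}$\,\Rightarrow\,${\rm(d)}, and the converse holds if $\al\ne1$.
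\skn{\rm(ii)} Let $D$ be everywhere positively weighted homogeneous. Assume that $D$ is tame, or more generally that
$$\Hc^j\K_\al=0\quad\hbox{for}\quad j\ne n.\leqno(3)$$
Then {\rm(a), (b), (c), (e), (f)} are equivalent, and they are equivalent to {\rm(d)} if $\al\ne1$.}
\medskip

The restriction $\al\ne1$ concerning (d) is absent from \cite{BaSa}, but it is necessary: for $\al=1$ condition (d) is always true and (c) is always false, see Remark 2.1a below.

The proof in \cite{BaSa} trivializes $D$ along its logarithmic strata and passes to a transversal slice, which has to be weighted homogeneous again. On the slice the logarithmic complex is rewritten as a mapping cone, and this gives an inequality between dimensions of cohomology groups. The equivalence (e)$\,\Leftrightarrow\,$(f) is deduced there from a theorem on filtered nearby cycles \cite[Thm.\,1]{Sa2}. The appendix of \cite{BaSa} has a second proof of (c)$\,\Leftrightarrow\,$(e), valid in the tame case, which rests on Walther's theorem on the annihilator of $f^s$ \cite[Thm.\,3.26]{Wa}.

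We replace these arguments by the study of the kernel $\Qc$ and the cokernel $\Rc$ of
$$\varphi:\D_X[s]/\D_X[s]\Tht_{s-1}\to\OO_X(*D)[s]f^{s-1},\qquad1\mapsto f^{s-1}.\leqno(4)$$
By the snake lemma, (f) says that $s-\al$ is surjective on $\Rc$, while (c) says that it is injective on $\Rc$ and surjective on $\Qc$. On $\Rc$, injectivity and surjectivity are both equivalent to (e), almost by the definition of $b_f(s)$. On $\Qc$, injectivity follows from (3), and it implies surjectivity because $\Qc$ is {\it holonomic}. Walther's theorem then becomes a consequence for the divisors considered here.

\msn{\bf Corollary 1.} {\it Let $D$ be everywhere positively weighted homogeneous. If $\Hc^{n-1}\K_\al=0$ for all $\al\in\C$, for instance if $D$ is tame, then $\Ann_{\D_X[s]}(f^s)=\D_X[s]\Tht_s$.}
\medskip

Several ingredients come from earlier work. The $\D$-module formulation of the comparison problem for free divisors is due to Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN}. The complex with parameter $s$ in 1.2 was introduced by Bath \cite{Ba2}, who combines it with Walther's theorem, and its associated graded complex is a variant of the Liouville complex of \cite{Wa}. The module $\Qc$ appears in \cite[\S3.4]{Ba1}, and the condition that it be killed by a nonzero polynomial in $s$ appears in \cite{Na}. The relation between (e) and (f) goes back to Kashiwara \cite{Ka1}, and (c)$\,\Rightarrow\,$(e) for $\al=0$ is due to Torrelli \cite[Prop.\,1.3]{To}. The equivalence of injectivity and surjectivity in finite length is used for $\D_X[s]f^s/\D_X[s]f^{s+1}$ in \cite[Lemma 6.21]{Ka3} and in the appendix of \cite{BaSa}; what we add is its use for $\Qc$. Finally, Lemma 1.4, the duality argument in Proposition 1.4b, and the last step of 2.1 are adapted from Lemma 1.6, Corollary 1.7a, and Proposition 1.6 of \cite{BaSa} respectively. They are proved here in full.

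The other two theorems in the introduction of \cite{BaSa} also have short proofs, which we include for completeness. They are not used for Theorem 1. In both, $f$ is a polynomial of weighted degree 1 in coordinates centered at $p$, with weights $w_i>0$.

\msn{\bf Theorem 2} (\cite[Thm.\,1]{BaSa}). {\it Let $f_k$ be the irreducible factors of $f$, of weighted degrees $d_k$, and let $e$ be a positive integer with $ew_i\in\Z$ for all $i$. Let $\al_k\in\C$ satisfy $e\sum_kd_k\al_k\notin\Z$. Then $\Om^\bullet_{X,p}(\log D)$ and $\Om^\bullet_{X,p}(*D)$ are acyclic for the differential $\ddd+\sum_k\al_k\frac{\ddd f_k}{f_k}\wedge$.}
\medskip

Put $\A^j:=\mathrm{Ker}(\ddd f\wedge:\Om^j_{X,p}\to\Om_{X,p}^{j+1})$. The {\it Brieskorn modules} are the groups $H^j_f:=H^j(\A^\bullet,\ddd)$, on which $t$ acts as multiplication by $f$. Their parts of weighted degree $a$ are denoted by $(H_f^j)_a$. Let $\rho^j$ be the map induced by (1), for $\al=0$, on the $j$-th cohomology of the stalks at $p$.

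\msn{\bf Theorem 3} (\cite[Thm.\,3]{BaSa}). {\it {\rm(i)} The map $\rho^j$ is injective if and only if neither $(H_f^j)_1$ nor $(H_f^{j+1})_1$ contains a nonzero $t$-torsion element.
\skn{\rm(ii)} Suppose that $b_{f,q}(s)$ has no integral root other than $-1$ for all $q\ne p$ near $p$. Then $\rho^n$ is surjective if and only if the same is true of $b_{f,p}(s)$.}
\medskip

Section 1 describes $\Qc$, $\Rc$ and $\K_\al$. Theorem 1 and Corollary 1 are deduced in Section 2, and Theorems 2 and 3 are proved in Section 3.

\head{1. Preliminaries}
In this section we express conditions (c) and (f) through $\Qc$ and $\Rc$, and establish the finiteness properties that we need. All six conditions are local, so we assume that $X$ is open in $\C^n$. We write $\dd_i:=\dd/\dd x_i$, trivialize $\Om_X^n$ by $\ddd x:=\ddd x_1\wedge\dots\wedge\ddd x_n$, and denote the interior product by $\iota_\theta$.

\msn{\bf 1.1. Holonomic $\D$-modules.} Apart from the existence of $b_{f,p}(s)$ \cite{Ka1}, the proof of Theorem 1 uses only the following general facts, see \cite{Bj}, \cite{Ka3}. We put $\DR:=\Om_X^n\otimes^{\mathbf L}_{\D_X}$.
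\skn(D1) For a complex of coherent $\D_X$-modules with a good filtration, the characteristic variety of its $j$-th cohomology lies in the support of the $j$-th cohomology of the graded complex.
\skn(D2) A stalk $H$ of a holonomic module at $p$ has finite length. Moreover $\Ext^i_{\D_{X,p}}(H,\D_{X,p})$ vanishes for $i\ne n$, and is nonzero for $i=n$ if $H\ne0$.
\skn(D3) (Kashiwara's equivalence.) A holonomic module supported on a closed submanifold $Z$ is the direct image of a holonomic $\D_Z$-module, and this direct image commutes with $\DR$. A holonomic $\D_Z$-module is a vector bundle with integrable connection outside a nowhere dense analytic subset.
\skn(D4) The module $\OO_X(*D)f^\al$ is holonomic \cite{Ka2}.

\msn{\bf 1.2. The logarithmic complex with a parameter.} Let $\K$ be the complex of left $\D_X[s]$-modules with terms $\K^j:=\D_X[s]\otimes_{\OO_X}\Om_X^j(\log D)$ and differential
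$$\delta(P\otimes\eta):=P\otimes\ddd\eta+sP\otimes\bigl(\tfrac{\ddd f}f\wedge\eta\bigr)-\sum_iP\dd_i\otimes(\ddd x_i\wedge\eta).$$
Fix $\al\in\C$ and set
$$u:=s-\al,\qquad\K_\al:=\K/u\K.$$
The complex $\K_\al(*D)$ is defined in the same way from $\Om_X^\bullet(*D)$. It is the Spencer resolution of $\OO_X(*D)f^\al$, placed in degree $n$, with augmentation $P\otimes g\,\ddd x\mapsto P(gf^\al)$. Since $\D_X$ is flat over $\OO_X$, the functor $\DR$ carries (2) to (1).

The sheaf $\Om_X^n(\log D)$ is free on $\ddd x/f$, and $\Om_X^{n-1}(\log D)$ consists of the forms $\iota_\theta\ddd x/f$ with $\theta$ logarithmic. For $\theta=\sum_ia_i\dd_i$, the operator identity $\sum_i\dd_ia_i=\theta+\mathrm{div}\,\theta$ gives
$$\delta(1\otimes\iota_\theta\ddd x/f)=-\bigl(\theta-(s-1)\theta(f)/f\bigr)\otimes\ddd x/f.$$
So $\Nc_{\log}:=\Hc^n\K$ is the source of $\varphi$ in (4). Let $\M$ be the target of $\varphi$, and $\Nc=\D_X[s]f^{s-1}$ its image. Applying $\Hc^n$ to (2) gives the reduction of $\varphi$ modulo $u$,
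$$\varphi_\al:\D_X/\D_X\Tht_{\al-1}\to\OO_X(*D)f^{\al-1}.$$
Condition (c) is the injectivity of $\varphi_\al$, and (f) is its surjectivity.

As $u$ is injective on $\M$ and $\Nc$, the snake lemma gives exact sequences
$$0\to\Qc/u\Qc\to\Nc_{\log}/u\Nc_{\log}\to\Nc/u\Nc\to0,$$
$$0\to\mathrm{Ker}(u|_\Rc)\to\Nc/u\Nc\to\M/u\M\to\Rc/u\Rc\to0.$$
Therefore
$$\begin{aligned}\hbox{(c)}&\iff u\hbox{ is surjective on $\Qc$ and injective on $\Rc$},\\ \hbox{(f)}&\iff u\hbox{ is surjective on $\Rc$}.\end{aligned}\leqno(1.2.1)$$
The exact sequence $0\to\K\overset u\to\K\to\K_\al\to0$ shows that $\Hc^{n-1}\K_\al$ maps onto the kernel of $u$ on $\Nc_{\log}$. Since $\Qc\subset\Nc_{\log}$, we get
$$\Hc^{n-1}\K_\al=0\ \Longrightarrow\ u\hbox{ is injective on }\Qc.\leqno(1.2.2)$$

\msn{\bf 1.3. The cokernel.} Nothing is assumed about the singularities of $D$ here.

\msn{\bf Lemma 1.3.} {\it For $p\in X$, the following are equivalent$:$ $u$ is injective on $\Rc_p;$ $u$ is surjective on $\Rc_p;$ $b_{f,p}(\al-1-j)\ne0$ for all integers $j>0$.}

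\msn{\it Proof.} Put $N_j:=\D_{X,p}[s]f^{s-1-j}$. Then $\Rc_p=\bigcup_{j\ge0}N_j/N_0$, and the minimal polynomial of $s$ on $N_j/N_{j-1}$ is $b_{f,p}(s-1-j)$. So $\Rc_p$ is a torsion $\C[s]$-module. It is the direct sum of its $u$-primary part $R'$ and a submodule on which $u$ is bijective.

Taking $u$-primary parts is exact on torsion modules. The $u$-primary part of $N_j/N_{j-1}$ is killed by a power of $u$, and it is nonzero exactly when $b_{f,p}(\al-1-j)=0$. This happens for only finitely many $j$. Hence $u$ is nilpotent on $R'$, and $R'=0$ if and only if the third condition holds. The lemma follows, since a nilpotent endomorphism of a nonzero vector space is neither injective nor surjective.\qed

\msn{\bf 1.4. Holonomicity.} Assume in this subsection that $D$ is everywhere positively weighted homogeneous. Near each $p\in D$ there is then a vector field $\xi_p$ such that
$$\xi_p(f)=f,\quad\hbox{and $p$ is an isolated zero of $\xi_p$}.\leqno(1.4.1)$$
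Indeed, in suitable coordinates $f$ is a unit $v$ times a polynomial of weighted degree 1. The field $\xi=\sum_iw_ix_i\dd_i$ satisfies $\xi(f)=(1+\xi(v)/v)f$, and we divide it by the unit $1+\xi(v)/v$.

Let $E_q\subset T_qX$ be the space of values at $q$ of the logarithmic vector fields, and put
$$\Lambda:=\bigcup_{q\in X}E_q^\perp\subset T^*X.$$
This is the common zero set of the symbols $\sigma(\theta)$ for $\theta\in\Theta_X(-\log D)$.

\msn{\bf Lemma 1.4.} {\it We have $\dim\Lambda\le n$.}

\msn{\it Proof.} The sets $X_k:=\{q\mid\dim E_q=k\}$ are locally closed and analytic, and the fibers of $\Lambda$ over $X_k$ have dimension $n-k$. So it suffices to show $\dim X_k\le k$, and we may assume $k<n$. Let $p\in X_k$; then $p\in D$. Choose a linear map $\pi:\C^n\to\C^k$ which is injective on $E_p$. By continuity it is injective on $E_q$ for $q\in X_k$ near $p$. Since $\xi_p(q)\in E_q$, the holomorphic map $X_k\ni q\mapsto\pi(\xi_p(q))\in\C^k$ has an isolated zero at $p$. Hence $\dim_pX_k\le k$.\qed

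\msn{\bf Proposition 1.4a.} {\it The $\D_X$-module $\Qc$ is holonomic.}

\msn{\it Proof.} Off $D$ we have $\dd_i-(s-1)\dd_i(f)/f\in\Tht_{s-1}$. So $\Nc_{\log}$ is generated there by 1 over $\OO_X[s]$, and $\varphi$ is injective. Thus $\Qc$ is supported on $D$.

Let $\Theta_0$ be the sheaf of vector fields killing $f$. Near $p\in D$ we have $\Tht_{s-1}=\Theta_0\oplus\OO_X(\xi_p-s+1)$ and $[\xi_p,\Theta_0]\subset\Theta_0$. So we can eliminate $s$ by $\sum_kP_ks^k\mapsto\sum_kP_k(\xi_p+1)^k$, and obtain
$$\Nc_{\log}\cong\D_X/\D_X\Theta_0,\qquad\Qc\cong\Ann_{\D_X}(f^{s-1})/\D_X\Theta_0.$$
This annihilator is a coherent ideal, because its part of order at most $k$ is $\OO_X$-coherent for every $k$. Hence $\Qc$ is $\D_X$-coherent. Its characteristic variety lies over $D$, and the symbols of $\Theta_0$ vanish on it.

Now let $q\in D$, and let $\theta$ be logarithmic near $q$. The field $\theta-(\theta(f)/f)\,\xi_q$ belongs to $\Theta_0$, and it has the same value at $q$ as $\theta$. So the values of $\Theta_0$ at $q$ fill $E_q$. The characteristic variety of $\Qc$ is therefore contained in $\Lambda$, and Lemma 1.4 applies.\qed

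\msn{\bf Proposition 1.4b.} {\it The modules $\Hc^j\K_\al$ are holonomic. If $D$ is tame, then $(3)$ holds.}

\msn{\it Proof.} Filter $\K_\al^j$ by $F_k\K_\al^j:=F_{k+j}\D_X\otimes\Om_X^j(\log D)$, where $F$ is the order filtration. The graded complex is $\Om_X^\bullet(\log D)[y_1,\dots,y_n]$ with differential $-\lambda\wedge$, where $y_i=\sigma(\dd_i)$ and $\lambda=\sum_iy_i\ddd x_i$. For logarithmic $\theta$, the operator $\iota_\theta$ preserves logarithmic forms, since $\ddd f\wedge\iota_\theta\eta=\theta(f)\eta-\iota_\theta(\ddd f\wedge\eta)$. We have
$$\iota_\theta(\lambda\wedge\eta)+\lambda\wedge\iota_\theta\eta=\sigma(\theta)\,\eta.$$
So $\sigma(\theta)$ kills the cohomology of the graded complex. The first assertion follows from (D1) and Lemma 1.4.

Assume $D$ is tame, and pass to stalks at a point, writing $\D$ for the stalk of $\D_X$. By flatness $\K_\al^j$ has projective dimension at most $j$ over $\D$. The group $\Ext^i_\D(\K^j_\al,\D)$ contributes to $\mathbf R\mathrm{Hom}_\D(\K_\al,\D)$ in degree $i-j$, so this complex has no cohomology in positive degrees. By (D2), its cohomology in degree $n-j$ is $\Ext_\D^n(\Hc^j\K_\al,\D)$. Hence $\Hc^j\K_\al=0$ for $j<n$, again by (D2).\qed

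\head{2. Proof of the main theorem}
In this section we deduce Theorem 1 and Corollary 1 from the results above.

\msn{\bf 2.1. Proof of Theorem 1.} (i) By (1.2.1) and Lemma 1.3 we have
$$\hbox{(e)}\iff\hbox{(f)},\qquad\qquad\hbox{(c)}\iff\hbox{(e) and }u\Qc=\Qc.\leqno(2.1.1)$$
Condition (a) means that (3) holds and $\varphi_\al$ is bijective, that is,
$$\hbox{(a)}\iff\hbox{(3), (c) and (f)}.\leqno(2.1.2)$$
Applying $\DR$ gives (a)$\,\Rightarrow\,$(b), and (c)$\,\Rightarrow\,$(d) is clear. An operator $\theta+g$, with $\theta$ a vector field and $g\in\OO_X$, kills $f^{\al-1}$ if and only if $(\al-1)\theta(f)+gf=0$. For $\al\ne1$ this says that $\theta+g\in\Tht_{\al-1}$, so (d)$\,\Rightarrow\,$(c).

(ii) By Proposition 1.4b we may assume (3). Then $u$ is injective on $\Qc$ by (1.2.2). The stalks of $\Qc$ have finite length by Proposition 1.4a and (D2), so $u\Qc=\Qc$. Now (2.1.1) and (2.1.2) show that (a), (c), (e), (f) are equivalent.

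It remains to prove (b)$\,\Rightarrow\,$(a). The mapping cone $\Cc$ of (2) has holonomic cohomology by Proposition 1.4b and (D4), and (b) says that $\DR(\Cc)$ is acyclic. Suppose that the union $Z$ of the supports of the $\Hc^j\Cc$ is nonempty. Shrink $X$ around a general point of $Z$. By (D3) we may assume that $Z$ is a connected submanifold, and that each $\Hc^j\Cc$ is the direct image of a vector bundle $V_j$ with integrable connection on $Z$. Then $\DR(\Hc^j\Cc)$ is the local system of horizontal sections of $V_j$, placed in degree $-\dim Z$. This degree does not depend on $j$, so these local systems are the cohomology sheaves of $\DR(\Cc)$. Hence all $V_j$ vanish, a contradiction. This completes the proof of Theorem 1.\qed

\msn{\bf Remark 2.1a.} For $\al=1$ we have $f^{\al-1}=1$, whose annihilator is generated by the $\dd_i$. So (d) holds. But $b_f(-1)=0$, so (e) fails, and hence (a) and (c) fail. For $f=x$ on $\C$, the two ideals in (c) are $\D_X\dd_x$ and $\D_Xx\dd_x$. If the generators $\theta+g$ in (d) are required to have $\theta$ logarithmic, then (c)$\,\Leftrightarrow\,$(d) holds for every $\al$, by the computation in 2.1.

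\msn{\bf Remark 2.1b.} Weighted homogeneity was used only to get $\dim\Lambda\le n$ and, at each $q\in D$, a field $\xi_q$ with $\xi_q(f)=f$ and $\xi_q(q)=0$. So Theorem 1\,(ii) and Corollary 1 hold for all Saito-holonomic, strongly Euler-homogeneous reduced divisors in the sense of \cite{Wa}.

\msn{\bf 2.2. Proof of Corollary 1.} The endomorphism algebra of a stalk of a holonomic module is finite-dimensional \cite{Ka2}. So if $\Qc_p\ne0$, then $s$ has an eigenvalue $\al$ on $\Qc_p$ by Proposition 1.4a. This contradicts (1.2.2). Hence $\Qc=0$, which is the assertion after replacing $s-1$ by $s$.\qed

\msn{\bf Remark 2.2.} It is asked in \cite[Rem.\,1.7d]{BaSa} whether (3) holds for every everywhere positively weighted homogeneous divisor. According to a computation of Walther \cite[Ex.\,5.7]{Wa}, the annihilator of $f^s$ is not generated by operators of order one for the arrangement
$$f=xyz(x+w)(y+w)(z+w)(x+y+w)(x+z+w)(y+z+w).$$
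Corollary 1 then gives $\Hc^3\K_\al\ne0$ for some $\al$. So the answer is negative for twisted complexes. We do not determine this $\al$, and we make no claim about the case $\al=0$.

\head{3. Weighted homogeneous germs}
In this section we prove Theorems 2 and 3. We work with stalks at $p$, and put $\xi:=\sum_iw_ix_i\dd_i$ and $\iota:=\iota_\xi$. The Lie derivative $L_\xi=\ddd\iota+\iota\ddd$ multiplies each form $f^{-r}x^\nu\ddd x_I$ by its weighted degree.

\msn{\bf 3.1. Proof of Theorem 2.} Let $\nabla$ be the given differential, and put $c:=\sum_kd_k\al_k$. Since $\xi(f_k)=d_kf_k$, we have
$$\nabla\iota+\iota\nabla=L_\xi+c.$$
All weighted degrees lie in $e^{-1}\Z$, so they stay at a positive distance from $-c$. Termwise division of convergent series shows that $L_\xi+c$ is bijective on $f^{-r}\Om^j_{X,p}$ for all $r,j$. Its inverse commutes with $\ddd$, and hence preserves logarithmic forms. So each of the two complexes has an automorphism which is homotopic to zero, and is acyclic.\qed

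\msn{\bf 3.2. Proof of Theorem 3.} (i) We use the splitting of \cite{HM} and \cite[\S1.4]{BaSa}, but only in degree zero. The complex $\Om^\bullet_{X,p}(*D)$ is the increasing union of the subcomplexes
$$G_r:=f^{-r}\Om_{X,p}^\bullet(\log D)=\bigl\{\eta\in f^{-r-1}\Om^\bullet_{X,p}\ \big|\ \ddd f\wedge\eta\in f^{-r}\Om_{X,p}^\bullet\bigr\}\qquad(r\ge0).$$
As in 3.1, termwise division shows that $L_\xi$ is bijective on the subcomplex of forms in $G_r$ without component of degree 0. So $G_r$ has the same cohomology as its degree 0 part $(G_r)_0$.

Put $\varepsilon:=\frac{\ddd f}f\wedge$. On $(G_r)_0$, both $\iota$ and $\varepsilon$ anticommute with $\ddd$, and $\varepsilon\iota+\iota\varepsilon=1$. Thus $(G_r)_0=B_r\oplus\iota B_r$ as complexes, where $B_r$ is the kernel of $\varepsilon$, and $\iota$ is injective on $B_r$. Multiplication by $f^{r+1}$ identifies $B_r$ with the degree $r+1$ part of $(\A^\bullet,\ddd)$. Therefore
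$$H^j(G_r)=(H_f^j)_{r+1}\oplus(H_f^{j+1})_{r+1},$$
and the inclusion $G_0\subset G_r$ induces $t^r$ on both summands. The assertion follows on passing to the limit over $r$.

(ii) Let $\Cc':=\OO_X(*D)/\D_Xf^{-1}$, which is $\Rc/s\Rc$ and is holonomic by (D4). The roots of $b_{f,q}(s)$ are negative \cite{Ka1}. So Lemma 1.3 with $\al=0$ shows that $\Cc'_q=0$ if and only if $b_{f,q}(s)$ has no integral root other than $-1$. By hypothesis $\Cc'$ vanishes at all $q\ne p$ near $p$. By (D3), $\Cc'_p$ is then a direct sum of $m$ copies of $\C[\dd_1,\dots,\dd_n]$ for some $m\ge0$. Since $\D_X=\OO_X+\sum_i\dd_i\D_X$, we have
$$\mathrm{Coker}\,\rho^n=\OO_{X,p}(*D)\Big/\Bigl(\OO_{X,p}f^{-1}+\sum_i\dd_i\OO_{X,p}(*D)\Bigr)=\Cc'_p\Big/\sum_i\dd_i\Cc'_p\cong\C^m.$$
So $\rho^n$ is surjective if and only if $\Cc'_p=0$. This proves (ii), without using the homogeneity of $f$.\qed

\end{document}
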